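\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Extrapolation for the \\ $L^p$ Dirichlet Problem in Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z.~Shen proved that, for an elliptic system satisfying a boundary Caccioppoli inequality in a Lipschitz domain in $\R^d$, the nontangential maximal estimate for the Dirichlet problem extends from one exponent $p_0$ to the range $p_0<p<\frac{2(d-1)}{d-2}+\e$. We give a short proof whose only outside ingredients are the one-dimensional Hardy inequality and the Vitali covering lemma. The whole range, including the gain of $\e$, comes from integrating a single level set inequality.
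\end{abstract}

\section{\bf Introduction}

This note concerns the Dirichlet problem
\begin{equation}\label{DP}
\mathcal{L}(u)=0 \ \text{ in } \Omega, \qquad u=f \ \text{ on } \partial\Omega, \qquad N(u)\in L^p(\partial\Omega),
\end{equation}
for $\C^m$-valued functions in a Lipschitz domain $\Omega\subset\R^d$, $d\ge 2$. We write $r_0=\operatorname{diam}(\Omega)$, $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, $T(x,r)=B(x,r)\cap\Omega$ and $\Delta(x,r)=B(x,r)\cap\partial\Omega$. An aperture $a>1$ is fixed throughout, and for $y\in\partial\Omega$ we set $\Gamma_a(y)=\{x\in\Omega: |x-y|<a\delta(x)\}$ and
$$
N(u)(y)=\sup_{x\in\Gamma_a(y)}\widetilde u(x), \qquad \text{where }\ \widetilde u(x)=\left(\fint_{B(x,\delta(x)/4)}|u|^2\right)^{1/2}.
$$
By a \emph{solution} we mean a weak solution of $\mathcal{L}(u)=0$ in $\Omega$ that belongs to $W^{1,2}(T(x,r);\C^m)$ for all $x$ and $r$. Boundary values are understood as traces. The second-order elliptic operator $\mathcal{L}$ may have complex coefficients and lower order terms. We use only its linearity and the following boundary Caccioppoli inequality.
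\begin{quote}
For some $\kappa,c_0>0$, all $z\in\partial\Omega$ and all $0<r<c_0r_0$, every solution $w$ that vanishes on $\Delta(z,2r)$ satisfies
\begin{equation}\label{BC}
\int_{T(z,r)}|\nabla w|^2\,dx\le \frac{\kappa}{r^2}\int_{T(z,2r)}|w|^2\,dx.
\end{equation}
\end{quote}

Our purpose is to give a simpler proof of two theorems of Shen \cite{Shen-2019}. For $d=2$ the number $\frac{2(d-1)}{d-2}$ is read as $\infty$.

\begin{thm}\label{main-1}
Let $\Omega$ be a bounded Lipschitz domain and let $\mathcal{L}$ satisfy \eqref{BC}. Let $p_0\in(1,\infty)$ with $p_0\le\frac{2(d-1)}{d-2}$. Suppose that every $f\in C_0^\infty(\R^d;\C^m)$ agrees on $\partial\Omega$ with a solution $u$ for which
\begin{equation}\label{hyp}
\|N(u)\|_{L^{p_0}(\partial\Omega)}\le C_0\|f\|_{L^{p_0}(\partial\Omega)}.
\end{equation}
Then every such pair $(f,u)$ satisfies
\begin{equation}\label{concl}
\|N(u)\|_{L^{p}(\partial\Omega)}\le C\|f\|_{L^{p}(\partial\Omega)} \qquad\text{for }\ p_0<p<\frac{2(d-1)}{d-2}+\e.
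\end{equation}
The number $\e>0$ is determined by $d$, $a$, $p_0$, $\kappa$, $c_0$, $C_0$ and the Lipschitz character of $\Omega$, and $C$ by these data and $p$.
\end{thm}

For real scalar equations, \eqref{concl} follows for all $p>p_0$ from the maximum principle. The interest of the theorem lies in systems and complex coefficients, where that principle is lost. The second theorem covers unbounded domains.

\begin{thm}\label{main-2}
Theorem \ref{main-1} remains true for $\Omega=\{(x',x_d): x_d>\psi(x')\}$, where $\psi:\R^{d-1}\to\R$ is Lipschitz with $\|\nabla\psi\|_\infty\le M$. In this case $r_0=\infty$, the constant $c_0$ plays no role, and $M$ takes the place of the Lipschitz character.
\end{thm}

\begin{remark}
The endpoint $p_0=\frac{2(d-1)}{d-2}$, which is noted in \cite[Remark 1.4]{Shen-2019}, needs no separate treatment here. Uniqueness of solutions is not assumed, nor is any interior estimate.
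\end{remark}

The proof in \cite{Shen-2019} has five stages. A reverse H\"older inequality for a truncated version of $N$ is derived from the inequalities of Sobolev, Hardy and Caccioppoli. The exponent on its right side is lowered by a convexity argument from \cite{FS}. The exponent on its left side is raised by Gehring's lemma \cite{Gehring}. The result is inserted into the real-variable theorem of \cite{Shen-2007}, which goes back to Caffarelli and Peral \cite{CP} and rests on maximal functions and a good-$\lambda$ inequality. Finally, bounded domains are reduced to graph domains. Dindo\v{s} and Pipher \cite{DP} and Dindo\v{s}, Li and Pipher \cite{DLP} obtained larger ranges of $p$ for $p$-elliptic operators. The proof in \cite{DP} also relies on the convexity argument and on a version of the real-variable theorem.

We keep two ideas from \cite{Shen-2019}: the splitting of the boundary data into a near part and a far part, and the use of Hardy's and Caccioppoli's inequalities, with an integration over cones, to estimate the far part. We do not need the Sobolev inequality, the convexity argument, Gehring's lemma, the real-variable theorem or the Hardy--Littlewood maximal function, and both kinds of domain are treated at once. In Section 2, one weighted inequality and the inclusion $\ell^2\subset\ell^q$ give the local estimate, with $q=\frac{2(d-1)}{d-2}$ if $d\ge3$. In Section 3 this yields, for $F=N(u)$ and all $A\ge1$,
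\begin{equation}\label{key}
\int_{\{F>1\}}\min\big(F^q,AF^{p_0}\big)\,d\sigma\le C_1\int_{\{F>1\}}F\,d\sigma+C_1\int_{\{A|f|>1\}}(A|f|)^{p_0}\,d\sigma,
\end{equation}
with $C_1$ independent of $A$. The minimum allows us to measure the far part in $L^q$ and the near part in $L^{p_0}$ within one integral. Because the strong $L^q$ bound is retained, integration over the levels reaches $p=q$ and passes beyond it, with $\e=1/C_1$.

Some familiar devices are borrowed. Absorption by means of powers of the distance to the boundary of a ball is in the spirit of Iwaniec and Nolder \cite{IN}. The choice of stopping radii, with a large weight on the data and followed by Vitali's lemma, follows Acerbi and Mingione \cite{AM}. The truncation and integration at the end are modeled on the usual proof of Gehring's lemma; see for instance \cite[Appendix C]{AKM}.

\section{\bf A reverse H\"older inequality}

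From now on $\Omega$ is as in either theorem. We fix a finite exponent $q\ge2$, equal to $\frac{2(d-1)}{d-2}$ if $d\ge3$ and arbitrary if $d=2$. Constants may depend on $q$ and on the data that determine $\e$ in Theorem \ref{main-1}. For $x\in\Omega$, let $\widehat x$ denote a nearest point of $\partial\Omega$.

We need two standard facts about $\Omega$. The first is that surface measure satisfies
\begin{equation}\label{ADR}
\aligned
\sigma(\Delta(x,r))&\le Cr^{d-1} &&\text{ for } x\in\R^d,\ r>0,\\
\sigma(\Delta(z,r))&\ge c_*r^{d-1} &&\text{ for } z\in\partial\Omega,\ 0<r\le r_0.
\endaligned
\end{equation}
For the second, decrease $c_0$ so that $c_0\le1$ and so that, in each ball $B(z,c_0r_0)$ with $z\in\partial\Omega$, the domain agrees with a rotated graph domain. Then
\begin{equation}\label{Hardy}
\int_\Omega\frac{|h|^2}{\delta^2}\,dx\le C\int_\Omega|\nabla h|^2\,dx
\end{equation}
for all $h\in W^{1,2}_0(\Omega;\C^m)$ supported in $B(z,c_0r_0/2)$. This is Hardy's inequality $\int_0^\infty|h|^2t^{-2}dt\le4\int_0^\infty|h'|^2dt$, valid when $h(0)=0$ \cite[Appendix A]{Stein}, applied on vertical lines.

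\begin{lemma}\label{weighted}
Let $z\in\partial\Omega$ and $0<4r<c_0r_0$. If $w$ is a solution that vanishes on $\Delta(z,4r)$, then
\begin{equation}\label{W}
\int_{T(z,3r)}\frac{|w|^2}{\delta^2}\,dx\le \frac{C}{r^{2d}}\int_{T(z,4r)}|w|^2\delta^{2d-2}\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho(x)=\max(4r-|x-z|,0)$, a $1$-Lipschitz function, and put
$$
I=\int_\Omega|w|^2\rho^{2d-2}\,dx,\qquad J=\int_\Omega|w|^2\frac{\rho^{2d}}{\delta^2}\,dx,\qquad K=\int_{T(z,4r)}|w|^2\delta^{2d-2}\,dx.
$$
We first show that $J\le CI$. Let $y\in\Delta(z,4r)$. Choose a cutoff $\zeta$ supported in $B(y,\rho(y)/4)$, equal to $1$ on $B(y,\rho(y)/8)$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le C/\rho(y)$. Applying \eqref{Hardy} to $\zeta w$ and then using \eqref{BC}, we get
$$
\int_{T(y,\rho(y)/8)}\frac{|w|^2}{\delta^2}\,dx\le\frac{C}{\rho(y)^2}\int_{T(y,\rho(y)/2)}|w|^2\,dx.
$$
Multiply by $\rho(y)^{d+1}$ and integrate over $y\in\Delta(z,4r)$. In both integrals $\rho(y)/2\le\rho(x)\le2\rho(y)$. On the right, a point $x$ is counted only by points $y\in\Delta(x,\rho(x))$, so by \eqref{ADR} the result is at most $CI$. On the left, a point $x$ with $\delta(x)<\rho(x)/18$ is counted by every $y\in\Delta(\widehat x,\rho(x)/18)$, since for such $y$ we have $|x-y|<\rho(x)/9<\rho(y)/8$. By \eqref{ADR}, the part of $J$ where $\delta<\rho/18$ is therefore at most $CI$. The remaining part is at most $18^2I$.

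In particular $J<\infty$. H\"older's inequality gives $I\le J^{1-1/d}K^{1/d}$, and hence $J\le CK$. Since $\rho\ge r$ on $T(z,3r)$, this proves \eqref{W}.
\end{proof}

\begin{thm}\label{RH}
Let $z$, $r$ and $w$ be as in Lemma \ref{weighted}, and let $\lambda>0$. If
\begin{equation}\label{avg}
\int_{\Delta(z,s)}N(w)\,d\sigma\le\lambda s^{d-1}\quad\text{ for all } s\ge r,
\end{equation}
then $\int_{\Delta(z,r)}N(w)^q\,d\sigma\le C\lambda^qr^{d-1}$.
\end{thm}

\begin{proof}
We use only \eqref{ADR} and \eqref{W}, which are invariant under translations and dilations. So we may take $z=0$ and $r=\lambda=1$.

Let $x\in\Omega$ and $b=\min(a-1,1)$. On $\Delta(\widehat x,b\delta(x))$ we have $N(w)\ge\widetilde w(x)$, and this set lies in $\Delta(0,1+3|x|)$ because $\delta(x)\le|x|$. Thus \eqref{ADR} and \eqref{avg} give
\begin{equation}\label{point}
\widetilde w(x)\le C\left(\frac{1+|x|}{\delta(x)}\right)^{d-1}.
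\end{equation}
Put $H=|w|^2\delta^{-2}$ on $T(0,3)$ and $H=0$ elsewhere. By \eqref{W}, Fubini's theorem and \eqref{point},
\begin{equation}\label{mass}
\int_\Omega H\,dx\le C\int_{T(0,4)}|w|^2\delta^{2d-2}\,dx\le C\int_{T(0,5)}\widetilde w^{\,2}\delta^{2d-2}\,dx\le C.
\end{equation}
The middle step holds because each $\xi\in T(0,4)$ lies in $B(x,\delta(x)/4)$ for all $x$ in the ball $B(\xi,\delta(\xi)/5)\subset T(0,5)$, on which $\delta$ is comparable to $\delta(\xi)$.

Now let $y\in\Delta(0,1)$ and $x\in\Gamma_a(y)$. If $|x-y|\ge1$, then $1+|x|\le3|x-y|<3a\delta(x)$, so $\widetilde w(x)\le C$ by \eqref{point}. If $|x-y|<1$, then $\delta(x)<1$ and the ball $B_x=B(x,\delta(x)/4)$ lies in $T(0,3)\cap\Gamma_{2a}(y)$. Using \eqref{mass} and the inequalities $q\ge2$ and $q(d-2)/2\le d-1$, we find
$$
\widetilde w(x)^q\le C\left(\delta(x)^{2-d}\int_{B_x}H\right)^{q/2}\le C\delta(x)^{1-d}\int_{B_x}H\le C\int_{\Gamma_{2a}(y)}H\delta^{1-d}.
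$$
Hence $N(w)(y)^q\le C+C\int_{\Gamma_{2a}(y)}H\delta^{1-d}$. Integrate this over $y\in\Delta(0,1)$. A point $\xi$ belongs to $\Gamma_{2a}(y)$ only for $y\in\Delta(\xi,2a\delta(\xi))$, a set of measure at most $C\delta(\xi)^{d-1}$. The result is therefore at most $C+C\int_\Omega H\le C$.
\end{proof}

\section{\bf Proof of Theorems \ref{main-1} and \ref{main-2}}

Fix $p>p_0$. If $d=2$, take $q=\max(p,2)$. In every dimension we then have $p_0\le q$. Let $(f,u)$ be a pair as in Theorem \ref{main-1}, and set $F=N(u)$. For a parameter $A\ge1$, to be chosen at the end, let
$$
\Phi(s)=\min\big(s^q,As^{p_0}\big).
$$
The constants in the next lemma and its proof do not depend on $A$.

\begin{lemma}\label{level}
For all $\lambda>0$,
\begin{equation}\label{L}
\int_{\{F>\lambda\}}\Phi\Big(\frac{F}{\lambda}\Big)\,d\sigma\le C_1\int_{\{F>\lambda\}}\frac{F}{\lambda}\,d\sigma+C_1\int_{\{A|f|>\lambda\}}\Big(\frac{A|f|}{\lambda}\Big)^{p_0}d\sigma.
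\end{equation}
\end{lemma}

\begin{proof}
Dividing $f$ and $u$ by $\lambda$, we may assume that $\lambda=1$, which is the case \eqref{key}. Let
$$
E=\{F>1\},\qquad g=F\chi_E+(A|f|)^{p_0}\chi_{\{A|f|>1\}}.
$$
The set $E$ is open in $\partial\Omega$ by the definition of $N$, and $g\in L^1(\partial\Omega)$ by \eqref{hyp}. For $z\in E$, consider the radii $t>0$ such that
\begin{equation}\label{stop}
\int_{\Delta(z,t)}g\,d\sigma\ge c_*t^{d-1}.
\end{equation}
All small $t$ qualify, by \eqref{ADR}, and the radii that qualify are bounded uniformly in $z$. Choose one, $t_z$, that exceeds half their supremum, and put $r=5t_z$. Since \eqref{stop} fails for $t\ge r$, and $F+(A|f|)^{p_0}\le g+2$, we have
\begin{equation}\label{above}
\int_{\Delta(z,s)}\big(F+A|f|^{p_0}\big)\,d\sigma\le Cs^{d-1}\quad\text{ for all } s\ge r.
\end{equation}
We claim that
\begin{equation}\label{ball}
\int_{\Delta(z,r)}\Phi(F)\,d\sigma\le Cr^{d-1}.
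\end{equation}

If $4r\ge c_0r_0$, then $\Delta(z,8r/c_0)=\partial\Omega$, and \eqref{ball} follows from $\Phi(F)\le AF^{p_0}$, \eqref{hyp} and \eqref{above}.

If $4r<c_0r_0$, choose $\varphi\in C_0^\infty(B(z,5r))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(z,4r)$. Let $v$ be a solution with boundary values $\varphi f$ that satisfies \eqref{hyp} for these data. By \eqref{above},
\begin{equation}\label{near}
A\int_{\partial\Omega}N(v)^{p_0}\,d\sigma\le Cr^{d-1}.
\end{equation}
The solution $w=u-v$ vanishes on $\Delta(z,4r)$, and $N(w)\le F+N(v)\le F+1+N(v)^{p_0}$. By \eqref{above} and \eqref{near}, it satisfies \eqref{avg} with $\lambda=C$. Theorem \ref{RH} gives
\begin{equation}\label{far}
\int_{\Delta(z,r)}N(w)^q\,d\sigma\le Cr^{d-1}.
\end{equation}
At each point $F\le2N(v)$ or $F\le2N(w)$, so $\Phi(F)\le2^q\big(AN(v)^{p_0}+N(w)^q\big)$. Thus \eqref{ball} follows from \eqref{near} and \eqref{far}.

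By the Vitali covering lemma there are countably many points $z_i\in E$ such that the sets $\Delta(z_i,t_{z_i})$ are disjoint and the sets $\Delta(z_i,5t_{z_i})$ cover $E$. By \eqref{ball} and \eqref{stop},
$$
\int_E\Phi(F)\,d\sigma\le C\sum_i t_{z_i}^{d-1}\le C\int_{\partial\Omega}g\,d\sigma,
$$
which is \eqref{L} for $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main-1} and \ref{main-2}]
For $\Lambda>0$ put $F_\Lambda=\min(F,\Lambda)$ and
$$
X=\int_{\partial\Omega}F^{p_0}F_\Lambda^{p-p_0}\,d\sigma,\qquad\gamma_A=\int_1^\infty\Phi(s)s^{-p-1}\,ds.
$$
By \eqref{hyp}, $X$ is finite. Multiply \eqref{L} by $\lambda^{p-1}$ and integrate over $0<\lambda<\Lambda$. On the left, substitute $\lambda=F_\Lambda/s$ and use $\Phi(\tau s)\ge\tau^{p_0}\Phi(s)$ with $\tau=F/F_\Lambda\ge1$. At each point where $0<F<\infty$ this gives
$$
\int_0^{F_\Lambda}\Phi\Big(\frac F\lambda\Big)\lambda^{p-1}\,d\lambda=F_\Lambda^p\int_1^\infty\Phi(\tau s)s^{-p-1}\,ds\ge\gamma_AF^{p_0}F_\Lambda^{p-p_0}.
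$$
On the right, use $FF_\Lambda^{p-1}\le F^{p_0}F_\Lambda^{p-p_0}$. We obtain
\begin{equation}\label{final}
\gamma_AX\le\frac{C_1}{p-1}X+\frac{C_1A^p}{p-p_0}\int_{\partial\Omega}|f|^p\,d\sigma.
\end{equation}

As $A\to\infty$, the number $\gamma_A$ increases to $\int_1^\infty s^{q-p-1}ds$. This limit is infinite if $p\le q$, which is always the case when $d=2$. If $d\ge3$, then $C_1$ does not depend on $p$, and we set $\e=1/C_1$. For $q<p<q+\e$ the limit is $1/(p-q)>C_1>C_1/(p-1)$. So for every $p$ in the range of \eqref{concl} we can fix $A$, independently of $f$, $u$ and $\Lambda$, such that $\gamma_A>C_1/(p-1)$. Then \eqref{final} yields $X\le C\int_{\partial\Omega}|f|^p\,d\sigma$. Letting $\Lambda\to\infty$ proves \eqref{concl}.
\end{proof}

\end{document}
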